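\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Heisenberg Scaling in a Static Rabi Interferometer\\
with a Coherent Input and Coarse Atom Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $N$ unentangled bosons in a static double well can measure an energy tilt with an
uncertainty proportional to $1/N$, even if the detector only records which well ends up more populated.
Interactions split the input into two macroscopically distinct branches, which recombine on their own after a time
of order $\ln N$. We derive the resulting fringe explicitly, including one-body losses, and prove that the error of this
expression vanishes as a power of $N$. The period of the fringe depends on neither the atom number nor the tunneling
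energy, and the signal survives counting errors as large as $N^{1-\epsilon}$. For suitable interactions the
sensitivity is better than the balanced non-interacting Rabi interferometer can reach with any input state and any
measurement. We apply the result to the Casimir-Polder force.
\end{abstract}

\maketitle

{\it Introduction}.
Atoms in a double well probe a force over the few micrometers between the two minima.
The Mach-Zehnder interferometer (MZI), recently realized with trapped non-interacting condensates \cite{Petrucciani},
needs a time-dependent barrier to split and recombine the gas.
Chwede\'nczuk, Pezz\'e, Piazza and Smerzi \cite{Rabi} proposed to keep the barrier fixed and to read the force from
Rabi oscillations. They found this sufficient to separate the thermal and zero-temperature regimes of the
Casimir-Polder potential \cite{Antezza}. With a coherent input, however, the uncertainty decreases only as $N^{-1/2}$,
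and counting errors raise it further. A better scaling required an entangled input, while interactions during the run were
treated as noise.

In this Letter we show that the same static trap, input state and observable give an uncertainty proportional to $1/N$,
once the interactions are strong enough to make the input dynamically unstable.
It is known that this instability generates entanglement and macroscopic superpositions \cite{Micheli,Strobel}, and
that a wave packet leaving a hyperbolic point returns to it after a logarithmic time \cite{Paul,Hummel}.
We use the return as the second beam splitter of an interferometer whose arms are the two loops of the separatrix.
It converts the phase between the arms into the sign of a macroscopic population imbalance.
No pulse, echo or change of the barrier is needed.

\medskip
{\it The interacting Rabi interferometer}.
In the two-mode approximation,
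\begin{equation}\label{ham}
\hat H=-E_J\hat J_x+E_C\hat J_z^2+\delta\hat J_z ,
\end{equation}
where $\hat J_z$ is half the population difference, $E_J>0$ is the tunneling energy and $\delta$ is the unknown tilt.
At $t=0$ all atoms occupy the symmetric orbital $|0\rangle$. The antisymmetric orbital is $|1\rangle$, so that
$\hat\sigma_z$ exchanges the two. We take attractive interactions with
\begin{equation}
\Lambda\equiv-(N-1)E_C/E_J>1 ,
\end{equation}
a regime reached in double-well experiments \cite{Trenkwalder}. Repulsive interactions work equally well with the
antisymmetric input \cite{note_rep}.
Each atom is lost at a rate $\Gamma$, independently of its state. At time $t$ the imbalance is measured with an
error of arbitrary distribution, whose root mean square is at most $\sigma_{\rm res}$ for every true value.
Only the sign of the reading is kept, and $P_+$ is the probability that it is positive. We define
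\begin{equation}\label{defs}
\lambda=\sqrt{\Lambda-1},\qquad z_0=\frac{2\lambda}{\Lambda},\qquad \eta=\frac{1-\lambda^2}{2\lambda},\qquad
g=\frac{\hbar N\Gamma}{E_J},\qquad T=\frac{\hbar}{2\lambda E_J}\ln\frac{16\lambda^3N}{\Lambda^2}.
\end{equation}

Our main result is the following. Fix $0<\epsilon<1/2$, and let $\Lambda$ and $g$ range over compact subsets of
$(1,\infty)$ and $[0,\infty)$. There is a $\mu>0$ such that, uniformly for
\begin{equation}\label{window}
|\delta|\le E_JN^{-1/2-\epsilon},\qquad |t-3T|\le\epsilon T,\qquad \sigma_{\rm res}\le N^{1-\epsilon},
\end{equation}
one has
\begin{equation}\label{fringe}
P_+=\tfrac12\big(1-V\sin\theta\big)+O(N^{-\mu}),\qquad \theta=\frac{2\pi\delta}{|E_C|}.
\end{equation}
The derivative with respect to $\theta$ converges with the same kind of error. The visibility is
\begin{equation}\label{vis}
V=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{e^{-g\mathcal D(x)}\,\ud x}{\cosh(x/2)\sqrt{\cosh x+i\eta\sinh x}},\qquad
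\mathcal D(x)=\frac{2x}{\Lambda}\Big(\lambda\coth\frac x2+i\Big),
\end{equation}
and without losses it reduces to
\begin{equation}\label{vis0}
V_0=\frac2\pi\arsinh\sqrt{z_0}.
\end{equation}

We estimate $\delta$ from the fraction of positive readings in $m\gg1$ runs. Its uncertainty is
$\Delta\delta=\sqrt{P_+(1-P_+)/m}\,/|\partial_\delta P_+|$. At a zero of the fringe, for $V\ne0$ and to leading order in $N$,
\begin{equation}\label{sens}
\Delta\delta=\frac{|E_C|}{2\pi |V|\sqrt m}=\frac{\Lambda}{2\pi |V|}\,\frac{E_J}{N\sqrt m}.
\end{equation}
Without losses the prefactor $\Lambda/2\pi V_0$ equals $1/[2\ln(1+\sqrt2)]\simeq0.567$ at $\Lambda=2$, and
$5/(8\ln5)\simeq0.388$ at $\Lambda=5/4$.

For $E_C=0$ and small $\delta$, the same input gives $\Delta\delta=E_J/(2\sqrt{Nm})$ at the best time \cite{Rabi}.
Moreover, at $E_C=\delta=0$ the generator $\int_0^t\hat J_z(t')\,\ud t'/\hbar$ is a spin component multiplied by
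$(2/E_J)\sin(E_Jt/2\hbar)$. Its spectral width is at most $2N/E_J$, so the quantum Cram\'er-Rao bound \cite{Boixo} gives
$\Delta\delta\ge0.5\,E_J/(N\sqrt m)$ for every input state, measurement and duration.
Equation (\ref{sens}) at $\Lambda=5/4$ lies below this bound.

\medskip
{\it Origin of the fringe}.
In this section and in the Appendix $\hbar=E_J=1$. Up to a constant, Eq.~(\ref{ham}) is
\begin{equation}\label{ham1}
\hat H=\sum_i\frac{1-\hat\sigma_x^{(i)}}2-\frac{\Lambda}{2(N-1)}\sum_{i<k}\hat\sigma_z^{(i)}\hat\sigma_z^{(k)}
+\frac\delta2\sum_i\hat\sigma_z^{(i)} .
\end{equation}
Losses are described exactly by independent, exponentially distributed times $t_i$. After $t_i$, atom $i$ is dropped
from the sums and its state is frozen. We keep the lost atoms in the state vector, but never measure them.

While few atoms occupy $|1\rangle$, we identify their number with the level $\hat n=\hat c^\dag\hat c$ of an
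oscillator, $\hat c=(\hat X+i\hat P)/\sqrt2$. Then $\hat H\simeq\hat H_0+e_0$, with $e_0=(\lambda^2-1)/4$ and
\begin{equation}
\hat H_0=\frac{\hat P^2-\lambda^2\hat X^2}2=-\frac\lambda2(\hat u\hat w+\hat w\hat u),\qquad
\hat u=\frac{\lambda\hat X+\hat P}{\sqrt{2\lambda}},\qquad \hat w=\frac{\lambda\hat X-\hat P}{\sqrt{2\lambda}},\qquad
[\hat w,\hat u]=i .
\end{equation}
Wave functions of the unstable coordinate evolve as $\psi(u)\to e^{-\lambda t/2}\psi(e^{-\lambda t}u)$, and those of
the stable one as $\chi(w)\to e^{\lambda t/2}\chi(e^{\lambda t}w)$. We call
\begin{equation}
f_\sigma(s)=\sqrt\lambda\,e^{\lambda s/2}\,\psi(\sigma e^{\lambda s}),\qquad \sigma=\pm,
\end{equation}
the profile of $\psi$. It has the same norm as $\psi$ and evolves by translation, $f_\sigma(s)\to f_\sigma(s-t)$.
The input is the oscillator vacuum, $\psi_0(u)\propto e^{-z_0(1-i\eta)u^2/2}$, where $z_0^2(1+\eta^2)=1$.
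A Gaussian integral gives
\begin{equation}\label{auto}
\langle\psi_0|e^{-i\hat H_0x/\lambda}|\psi_0\rangle=(\cosh x+i\eta\sinh x)^{-1/2}.
\end{equation}

Farther from the saddle, the atoms follow the two separatrix solutions of the mean-field equation
$i\dot\varphi=\frac12(1-\hat\sigma_x-\Lambda\langle\hat\sigma_z\rangle\hat\sigma_z)\varphi$,
\begin{equation}\label{sep}
\varphi_\sigma(\tau)=\frac{(1+i\lambda\tanh\lambda\tau)\,|0\rangle+\sigma\lambda\sech\lambda\tau\,|1\rangle}{\sqrt\Lambda},
\qquad \langle\hat\sigma_z\rangle=\sigma z(\tau),\qquad z(\tau)=z_0\sech\lambda\tau .
\end{equation}
The tilt gives the two loops a relative phase $N\delta\int z\,\ud\tau=2\pi N\delta/\Lambda=\theta+O(\delta)$.
We prove in the Appendix that at time $2T$ the state is again an oscillator state. Up to a global phase, its wave
function in $w$ is
\begin{equation}\label{ret}
\chi(\sigma e^{-\lambda s})=\frac{e^{\lambda s/2}}{\sqrt\lambda}\,e^{-i\sigma\theta/2}F_\sigma(s),\qquad
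F_\sigma(s)=f_\sigma(s)\bigotimes_{0<t_i<2T}\varphi_\sigma(s+t_i-T).
\end{equation}
Without losses this reads $\chi(w)=e^{-i\theta\sgn(w)/2}\psi(1/w)/|w|$.
The parts of this state with $u>0$ and $u<0$ then leave along opposite loops. We also prove that near $t=3T$ the sign of the
reading reproduces the sign of $\hat u$ at time $2T$, so that $2P_+-1\simeq\langle\sgn\hat u\rangle$.

Since $\hat u=-i\partial_w$, the kernel of $\sgn\hat u$ is the principal value of $i/[\pi(w-w')]$.
For our input $f_+=f_-\equiv f$, and $F_-$ is obtained from $F_+$ by applying $\hat\sigma_x$ to each lost atom.
The contributions from $w,w'>0$ and from $w,w'<0$ therefore cancel. The other two give
\begin{equation}\label{M}
\langle\sgn\hat u\rangle=-\frac{2M}\pi\sin\theta,\qquad
M=\lambda\iint\frac{\langle F_+(s)|F_-(s')\rangle}{2\cosh[\lambda(s-s')/2]}\,\ud s\,\ud s' ,
\end{equation}
where $M$ is real by the same symmetry. Each lost atom multiplies the integrand by an overlap of the states (\ref{sep}).
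We use $\int[\tanh y-\tanh(y-x)]\,\ud y=2x$, which implies $\int\sech y\sech(y-x)\,\ud y=2x/\sinh x$ and
$\int[1-\tanh y\tanh(y-x)]\,\ud y=2x\coth x$. This gives
\begin{equation}
\int\big[1-\langle\varphi_+(\tau)|\varphi_-(\tau-x/\lambda)\rangle\big]\,\ud\tau=\mathcal D(x).
\end{equation}
Averaging over the loss times thus replaces the product of overlaps by $e^{-g\mathcal D(x)}$, with $x=\lambda(s-s')$.
The remaining integral $\int f^*(s)f(s-x/\lambda)\,\ud s$ is one half of Eq.~(\ref{auto}).
Hence the average of $2M/\pi$ is the visibility (\ref{vis}).

For $g=0$, the substitution $y=\tanh(x/2)$ gives
\begin{equation}
V_0=\frac1\pi\int_{-1}^1\frac{\ud y}{\sqrt{1+y^2+2i\eta y}}
=\frac1\pi\ln\left|\frac{\sqrt2+\sqrt{1+i\eta}}{\sqrt2-\sqrt{1+i\eta}}\right| .
\end{equation}
Since $|\sqrt2\pm\sqrt{1+i\eta}|=\sqrt{1+1/z_0}\pm1$, this is Eq.~(\ref{vis0}).

\medskip
{\it Estimation of the Casimir-Polder force}.
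We adopt the parameters of Ref.~\cite{Rabi}: $N=2500$, $E_J/\hbar=52.3\ \mathrm s^{-1}$, $\sigma_{\rm res}=40$, and a
Casimir-Polder shift of $4.4\ \mathrm s^{-1}$ at $4\ \mu$m from a sapphire plate.
The numbers below are values of the leading-order formulas. We have not evaluated the constant in the error term of
Eq.~(\ref{fringe}), and the exponent $\mu$ given by our proof is small, so they are not guaranteed values at this $N$.

At its best time, 60 ms, the non-interacting scheme has a single-run uncertainty $\Delta\delta/\hbar=0.52\ \mathrm s^{-1}$.
Counting errors raise it to $0.99\ \mathrm s^{-1}$.
For $\Lambda=2$ and no losses, Eq.~(\ref{sens}) gives $0.012\ \mathrm s^{-1}$ in $3T=264$ ms, which is $0.3\%$ of the
shift. The gain is a factor of about 80 per run, or 40 at equal total evolution time.
An ideal MZI with the same input and a 264 ms interrogation would reach $0.076\ \mathrm s^{-1}$.

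This is a null measurement. A calibrated static tilt must cancel most of the force, so that the remainder lies in the
window (\ref{window}). The fringe period is $|E_C|/\hbar=0.042\ \mathrm s^{-1}$. As in other multiscale
protocols \cite{Higgins}, the fringe order can be fixed by preliminary runs with smaller $N$ and proportionally larger $|E_C|$.

\medskip
{\it Sources of noise}.
Counting errors do not enter the leading order, because the two outcomes differ by a macroscopic number of atoms.
The phase $\theta$ contains neither $N$, $E_J$ nor $t$. Run-to-run fluctuations of these quantities within the range of
validity of Eq.~(\ref{fringe}) therefore only average the visibility. Gaussian run-to-run fluctuations of the tilt within the window, with variance
$\sigma_\delta^2$, multiply $V$ by $\exp(-2\pi^2\sigma_\delta^2/E_C^2)$.

Losses are the main limitation, since a lost atom carries information about the loop. For $\Lambda=2$,
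\begin{equation}
V=\frac2\pi\int_0^1\frac{e^{-gx/y}\cos gx}{\sqrt{1+y^2}}\,\ud y,\qquad x=2\artanh y .
\end{equation}
For $|B|\le A$ one has $e^{-A}\cos B\ge1-A$. The function $\artanh(y)/y$ increases and has integral $\pi^2/8$, while
$(1+y^2)^{-1/2}$ decreases. Chebyshev's integral inequality then gives
\begin{equation}
V\ge V_0\,(1-\pi^2g/4).
\end{equation}
The $1/N$ scaling thus holds as long as $\hbar N\Gamma$ is a small fraction of $E_J$.
Choosing $g=2/\pi^2$ gives $\Delta\delta\le5.6\,\hbar\Gamma/\sqrt m$. For a lifetime of 100 s this means
$N\simeq1060$ and $\Delta\delta/\hbar\le0.056\ \mathrm s^{-1}$ per run, still 17 times below the non-interacting value for 2500 atoms.
Higher trap modes, thermal atoms and three-body losses are outside our model.

\medskip
{\it Comparison with other interferometric setups}.
References \cite{Javanainen,Gietka} analyze the precision of a double well with simultaneous tunneling and phase
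accumulation, with emphasis on optimal or entangled inputs.
Interaction-based readouts \cite{Davis,Mirkhalaf} combine Heisenberg scaling with tolerance to counting errors, but
use a sequence of different operations. The closest in spirit is cyclic nonlinear interferometry \cite{Liu1,Liu2}.
There the forward dynamics also performs the recombination, but the phase is imprinted in a separate step, and the
Heisenberg scaling of Ref.~\cite{Liu2} is obtained numerically. Haine and Hope \cite{Haine} let the tilt act throughout
the run, and obtain tolerance to counting errors by numerically optimizing a time-dependent tunneling.

For time-independent Hamiltonians and unentangled inputs, Guan and Lewis-Swan \cite{Guan} found a quantum Fisher
information $\sim N^{1.75}t^2$ at a dynamical phase transition of Eq.~(\ref{ham}).
Puig {\it et al.}~\cite{Puig} report Heisenberg scaling of the quantum Fisher information for collective spin models
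numerically, and Ding \cite{Ding} studies the scaling for collective measurements optimized over direction and time.
Reference \cite{Puig} also derives a Fisher information $N^2t^2/4$ for a central-spin model.
This exceeds ours, of order $N^2t^2/\ln^2N$, but it needs one distinguished spin coupled to all the others, which a
condensate in a double well does not have. To our knowledge, Eq.~(\ref{fringe}) is the first proof of $1/N$ scaling with a
fixed two-mode Hamiltonian, an unentangled input and a coarse population measurement.

A logarithmic duration is unavoidable at a given interaction energy $U=N|E_C|$, by a growth argument of the type used in
Ref.~\cite{Chu}. Take $\delta=\Gamma=0$ and an arbitrary time-dependent $E_J$, and let $\bar n=N/2-\langle\hat J_x\rangle$. Then
\begin{equation}
\hbar|\dot{\bar n}|=|E_C|\,|\langle\{\hat J_y,\hat J_z\}\rangle|\le|E_C|\,\langle\hat J_y^2+\hat J_z^2\rangle\le U(\bar n+\tfrac12),
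\end{equation}
so that $\langle\hat J_z^2\rangle\le\frac N2e^{Ut/\hbar}$. The square root of the quantum Fisher information is at most
$2\int_0^t\Delta\hat J_z\,\ud t'/\hbar$, and hence $\Delta\delta\ge Ue^{-Ut/2\hbar}/\sqrt{8Nm}$.
An uncertainty of order $U/(N\sqrt m)$ therefore requires $Ut/\hbar\ge\ln N-O(1)$.
At $\Lambda=2$ the static scheme takes $Ut/\hbar\simeq3\ln N$, within a factor of three of what any control of the
barrier could achieve.

\medskip
{\it Conclusions}.
Above the instability threshold, a Rabi interferometer creates a macroscopic superposition, accumulates a phase and
converts it into a population signal, all under one fixed Hamiltonian.
With a coherent input and a one-bit readout, its uncertainty scales as $1/N$ rather than $1/\sqrt N$, as long as the total
loss rate stays below the tunneling frequency. The size of the finite-$N$ corrections at a few thousand atoms remains
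to be determined.

\bigskip
{\it Appendix: proof of the return map}.
We superpose coherent states along the classical orbit, as in the quasimodes of Paul and Uribe \cite{PaulUribe}, and
match them to the inverted oscillator, as in the semiclassical theory of hyperbolic points \cite{CdV}.
All the estimates we need are derived here.

Fix the loss times. The mean number of losses in a run is $O(\ln N)$. Except with a probability smaller than any
power of $N$, the number $j$ of atoms lost so far thus obeys $j\le\ln^2N$, which we assume. We write $N'=N-j$.
Positive constants $C,c$ do not depend on $N$, $K$ or the loss times, and states are compared up to a global phase.
Profiles may take values in the state space of atoms lost earlier.

Call a smooth profile $K$-regular if it vanishes for $e^{\lambda|s|}>K$, and if it and its first four derivatives
have $L^2$ norm at most $K$. Put $R=K^4$ and $t_*=\lambda^{-1}\ln R$. Define
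\begin{equation}\label{ansatz}
\Psi(t)=c_N\sum_\sigma\int\ud s\;A_\sigma(\tau)\,e^{-iN\gamma(\tau)}f_\sigma(s)
\bigotimes_i\varphi_\sigma\big(s+\min(t,t_i)-T\big),\qquad\tau=s+t-T .
\end{equation}
The product runs over the atoms present at time 0, $\gamma=(\lambda/\Lambda)\tanh\lambda\tau$, and $A_\sigma$ is given by
Eq.~(\ref{amp}) below. The normalization is $c_N=\sqrt\lambda\,e^{\lambda T/2}/|I|=O(N^{1/4})$, with $I=\int\psi_0\,\ud u$.

\smallskip
{\bf Lemma.} {\it Let $K\ge\ln^{10}N$ and $K^C\le N^\epsilon$, with $C$ sufficiently large. Suppose that the state at time $0$ is an oscillator
state with a $K$-regular profile $f$. Then, up to an error of norm at most $C(K^{-1}+K^CN^{-\epsilon})$, the state is
$\Psi(t)$ for $t_*\le t\le2T-t_*$, and it is given by Eq.~(\ref{ret}) at $t=2T$.}

\smallskip
The exact evolution at fixed loss times is unitary. By Duhamel's formula it suffices to add the time-integrated residuals
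of the Schr\"odinger equation and the mismatches between successive approximations.

\smallskip
(i) {\it Near the saddle}. On the levels $n\le N'$ we have
$\hat H=\hat n-\Lambda(4\hat J_z^2-N')/[4(N-1)]+\delta\hat J_z$, where
\begin{equation}
2\hat J_z=\hat c^\dag\sqrt{N'-\hat n}+\mathrm{h.c.},\qquad
4\hat J_z^2-N'=\Big[\hat c^{\dag2}\sqrt{(N'-\hat n)(N'-\hat n-1)}+\mathrm{h.c.}\Big]+2\hat n(N'-\hat n).
\end{equation}
We set $\hat H=0$ on the unphysical levels $n>N'$. Since $|\delta|\sqrt N\le N^{-\epsilon}$,
\begin{equation}
\|(\hat H-\hat H_0-e_0)\psi\|\le CN^{-\epsilon}\|(\hat n+1)^2\psi\| .
\end{equation}
The loss of an atom maps $|n\rangle$ to $\sqrt{1-n/N'}\,|n\rangle|0\rangle+\sqrt{n/N'}\,|n-1\rangle|1\rangle$.
It therefore maps $\psi$ to $\psi\otimes|0\rangle$ with an error $CN^{-1/2}\|\hat n^{1/2}\psi\|$.
A $K$-regular profile, translated by at most $t_*$, has $\|(\hat n+1)^2\psi\|\le K^C$.
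The same bound holds for the state (\ref{ret}) evolved backwards for at most $t_*$.
Replacing $\hat H$ by $\hat H_0+e_0$ on $[0,t_*]$ and on $[2T-t_*,2T]$ thus costs $CK^CN^{-\epsilon}$.

\smallskip
(ii) {\it Along a loop}. We treat $\sigma=+$; the other loop follows by reflection and $\delta\to-\delta$.
With $h=\tanh\lambda\tau$, let
\begin{equation}
\xi=\frac{\lambda\sech\lambda\tau}{1+i\lambda h},\qquad
\dot\xi=-\frac{\lambda^2(h+i\lambda)\sech\lambda\tau}{(1+i\lambda h)^2},\qquad
p=\frac{\xi^*}{1+|\xi|^2},\qquad q=1-\xi^2,\qquad D=\dot\xi^{-1}\partial_\tau .
\end{equation}
Direct substitution shows that
\begin{equation}\label{ids}
\xi+qp=z,\qquad \xi p=\dot\gamma=\Lambda z^2/4,\qquad i\dot\xi=\xi-\Lambda qz/2 .
\end{equation}
On $|\xi)=(|0\rangle+\xi|1\rangle)^{\otimes N'}$, each $\hat\sigma_z^{(i)}$ acts as $\xi+q\partial_\xi$ on its own factor.
With $\Lambda'=\Lambda(N'-1)/(N-1)$, Eq.~(\ref{ham1}) therefore gives exactly
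\begin{equation}
\hat H|\xi)=\Big\{\xi\partial_\xi-\frac{\Lambda'}4\Big[N'\xi^2+2\xi q\partial_\xi+\frac{q^2\partial_\xi^2}{N'-1}\Big]
+\frac\delta2\big(N'\xi+q\partial_\xi\big)\Big\}|\xi).
\end{equation}
Now put $|\tau\rangle=(e^{-i\gamma}\varphi_+)^{\otimes N'}=e^{-N'W}|\xi)$, for which $\dot W=p\dot\xi$.
Passing from $|\xi)$ to $|\tau\rangle$ replaces $\partial_\xi$ by $D+N'p$. We use Eq.~(\ref{ids}) and
\begin{equation}
(D+N'p)^2=(D+p)^2+(N'-1)\big[2pD+(Dp)+(N'+1)p^2\big],
\end{equation}
and obtain
\begin{align}
\hat H|\tau\rangle&=\big\{i\partial_\tau+b+j\dot\gamma+\tfrac12N\delta z+\mathcal R\big\}|\tau\rangle,\label{exact}\\
b&=-\frac\Lambda4q^2\big[(Dp)+p^2\big]=-\frac{(1-\lambda^2+2i\lambda h)^2}{4\Lambda}\,\frac{h-i\lambda}{h+i\lambda},\\
\mathcal R&=\frac\delta2(qD-jz)-\frac{\Lambda q^2(D+p)^2}{4(N-1)}
+\frac j{N-1}\Big[(1-j)\dot\gamma+\frac\Lambda2qzD-b\Big].
\end{align}
Note that $b(-\tau)=b(\tau)^*$ and $b(\mp\infty)=e_0\pm i\lambda/2$. We define $A_\sigma$ by
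\begin{equation}\label{amp}
i\dot A_\sigma=\big(b-e_0+\tfrac12\sigma N\delta z\big)A_\sigma,\qquad
A_\sigma e^{-\lambda\tau/2}\to1\quad(\tau\to-\infty).
\end{equation}
Then $|A_\sigma|$ is even in $\tau$. As $\tau\to+\infty$, $A_\sigma e^{\lambda\tau/2}$ tends to
$e^{-i\sigma\theta/2+O(\delta)}$ times a phase common to both loops.
The functions $|A_\sigma|^2$, $|\dot\xi|$ and $z$ all lie between $ce^{-\lambda|\tau|}$ and $Ce^{-\lambda|\tau|}$.

The state (\ref{ansatz}) is continuous at the loss times. Between them, its $\sigma=+$ part is
$c_N\int G\,|\tau\rangle\,\ud\tau$ with $G=A_+e^{-ij\gamma}\tilde f(\tau-t+T)$, where $\tilde f$ is $f_+$ times the frozen states.
We insert Eq.~(\ref{exact}) and integrate by parts. By Eq.~(\ref{amp}), only the transposed remainder survives:
\begin{equation}\label{res}
(\hat H-e_0-i\partial_t)\,c_N\!\int G\,|\tau\rangle\,\ud\tau=c_N\!\int(\mathcal R^{\mathsf T}G)\,|\tau\rangle\,\ud\tau .
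\end{equation}
The functions $p$, $q$ and $\ddot\xi/\dot\xi$ are bounded together with their derivatives.
A derivative of $A_+$ costs a factor $C(1+N|\delta|z)$, and a derivative of $e^{-ij\gamma}$ or of the frozen states
costs $Cj$. Therefore
\begin{equation}\label{resb}
|\mathcal R^{\mathsf T}G|\le C\ln^4\!N\,\Big(\frac1{N|\dot\xi|^2}+\frac{|\delta|}{|\dot\xi|}+N\delta^2\Big)\,
|A_+|\,\big(|f_+|+|f_+'|+|f_+''|\big).
\end{equation}
For $t_*\le t\le2T-t_*$ we have $\sqrt N|\dot\xi|\ge cR/K$ on the support of $G$.
The first bracket is then at most $C(K^2/R^2+N^{-\epsilon})$.

To convert this into a norm bound, note that $|\langle\tau|\tau'\rangle|\le e^{-cN|\xi-\xi'|^2}$.
The curve $\xi(\tau)$ has finite length and a tangent that is continuous up to its ends, so its length within any
disc of radius $\rho$ is at most $C\rho$. Since $|A_+|^2\ud\tau$ is comparable to the element of length,
$\int|A_+(\tau')|^2|\langle\tau|\tau'\rangle|\,\ud\tau'\le CN^{-1/2}$. For any function $k$ we have
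$2|A_+k|(\tau)\,|A_+k|(\tau')\le|k(\tau)|^2|A_+(\tau')|^2+|k(\tau')|^2|A_+(\tau)|^2$, and hence
\begin{equation}\label{schur}
\Big\|c_N\int A_+k\,|\tau\rangle\,\ud\tau\Big\|\le C\|k\|_{L^2}.
\end{equation}
By Eqs.~(\ref{res})--(\ref{schur}), the loop stage, which lasts $O(\ln N)$, costs at most
$CK^2(K^2/R^2+N^{-\epsilon})$.

\smallskip
(iii) {\it Matching}. At $t=t_*$ put $r=\sigma e^{\lambda(\tau+T)}=\sigma Re^{\lambda s}$, so that
$R/K\le|r|\le RK$ on the support of $f$. The definition of $T$ gives
\begin{equation}
\sigma\sqrt N\xi=\alpha\,[1+O(r^2/N)],\qquad \alpha=\frac{r(1+i\lambda)}{2\sqrt\lambda},
\end{equation}
and $\alpha$ is the amplitude of the oscillator coherent state $e^{ir\hat w}\psi_0$.
Also $\mathrm{Im}\,\dot W=O(|\xi|^4)$, so the phase of $e^{-N'W}$ is constant up to $O(r^4/N)$.
Comparing binomial and Poisson amplitudes, the state $(e^{-i\gamma}\varphi_\sigma)^{\otimes N'}$ equals
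$e^{ir\hat w}\psi_0$ up to an error $K^CN^{-1/2}$ and a phase independent of $r$.
To the same accuracy, $e^{-ij\gamma}$ is constant and the atoms lost during $[0,t_*]$ are in $|0\rangle$.
Finally, $A_\sigma=e^{-\lambda T/2}|r|^{1/2}[1+O(K^CN^{-\epsilon})]$.

Let $\psi$ be the oscillator wave function at time $t_*$. Then $f_\sigma(s)=\sqrt{\lambda|r|}\,\psi(r)$ and
$\ud s=\ud r/\lambda|r|$. Up to $CK^CN^{-\epsilon}$, Eq.~(\ref{ansatz}) becomes
\begin{equation}
\Psi(t_*)=|I|^{-1}\int\psi(r)\,e^{ir\hat w}\psi_0\,\ud r=|I|^{-1}\,\psi*\psi_0 ,
\end{equation}
because $e^{ir\hat w}$ translates $u$ by $r$. The convolution obeys
$\|\psi*\psi_0-I\psi\|\le C\|\psi'\|\le CK^2/R$. Thus $\Psi(t_*)$ matches the oscillator state.

At $t=2T-t_*$ we repeat the argument with $r=\sigma e^{\lambda(T-\tau)}=\sigma Re^{-\lambda s}$.
The amplitude is now $\alpha^*$, which belongs to $e^{-ir\hat u}\psi_0$, a translation of $w$ by $r$.
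In the $w$ representation the vacuum is proportional to $e^{-z_0(1+i\eta)w^2/2}$, so $|I|$ is unchanged.
The amplitude $A_\sigma$ supplies the factor $e^{-i\sigma\theta/2}$, and the frozen states cost an extra factor $j$ in
the derivative. Hence $\Psi(2T-t_*)$ matches, within $C(K^3/R+K^CN^{-\epsilon})$, the state whose wave function at
$w=r$ is $e^{-i\sigma\theta/2}/\sqrt{\lambda|r|}$ times $f_\sigma(s)$ and the frozen states.
Evolving with $\hat H_0$ for the remaining time $t_*$ gives Eq.~(\ref{ret}). For atoms lost in this last interval,
$\varphi_\sigma(s+t_i-T)$ is again $|0\rangle$ up to a constant phase and an error $K^CN^{-1/2}$.
Adding the errors, with $R=K^4$, proves the Lemma.

\medskip
{\it Appendix: proof of Eq.~(\ref{fringe})}.
Let $K_1=N^\nu$ with a small $\nu>0$. The vacuum profile and its derivatives are $O(e^{-\lambda|s|/2})$.
A smooth cutoff, equal for both signs, makes it $K_1$-regular at a cost $CK_1^{-1/2}$, and the Lemma gives the state
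(\ref{ret}) at time $2T$.

This $\chi(w)$ is supported in $K_1^{-1}\le|w|\le K_1$, and its derivatives of any fixed order are bounded by powers of
$K_1$. Its Fourier transform $\tilde\psi(u)$ therefore satisfies $(1+|u|)^5|\partial_u^l\tilde\psi|\le K_1^{C_1}$ for
$l\le4$, with a constant $C_1$ independent of $\nu$. The profile of $\tilde\psi$ and its first four derivatives are thus
bounded by $CK_1^{C_1}e^{-\lambda|s|/2}$. A second cutoff makes it $K_2$-regular, with $K_2=K_1^{2C_1+2}$, at a cost
$CK_1^{-1}$. We choose $\nu$ so small that $K_2^C\le N^{\epsilon/2}$, and apply the Lemma again from time $2T$, to each sign
$\sigma$ separately. By unitarity, the norm of the branch $\sigma$ equals the norm of the part of $\tilde\psi$ with
$\sgn u=\sigma$, up to a negative power of $N$.

For $|t-3T|\le\epsilon T$, every product state in that branch has
$\sigma\langle\hat J_z\rangle\ge Q\equiv cN^{1-\epsilon/2}/K_2$.
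By Hoeffding's inequality, its component with $\sigma J_z<Q/2$ has norm at most $Ce^{-cQ^2/N}$. This remains smaller than
any power of $N$ after the integration in Eq.~(\ref{ansatz}). When $\sigma J_z\ge Q/2$, Chebyshev's inequality bounds the
probability of reading the wrong sign by $4\sigma_{\rm res}^2/Q^2\le CK_2^2N^{-\epsilon}$.
Hence $2P_+-1=\langle\sgn\hat u\rangle+O(N^{-\mu})$ for some $\mu>0$, with $\langle\sgn\hat u\rangle$ given by Eq.~(\ref{M}).

The quantity $M$ is bounded for all loss times, so records with more than $\ln^2N$ losses can be included in its average at negligible cost.
The average of the product of overlaps is
\begin{equation}
\Big\{1-\int_0^{2T}\Gamma e^{-\Gamma t'}\big[1-\langle\varphi_+(s+t'-T)|\varphi_-(s'+t'-T)\rangle\big]\ud t'\Big\}^N .
\end{equation}
Since $\Gamma=g/N$ and $T=O(\ln N)$, this equals $e^{-g\mathcal D(\lambda s-\lambda s')}+O(K_1^C/N)$ on the support of the
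cutoff profile. The kernel in Eq.~(\ref{M}) is integrable in $s-s'$ and $|e^{-g\mathcal D}|\le1$, so the cutoff can be
removed at a cost $CK_1^{-1/2}$. This proves Eqs.~(\ref{fringe}) and (\ref{vis}).

Finally, $\|\hat J_z\|\le N/2$ gives $|\partial_\delta^2P_+|\le(Nt)^2$, that is,
$|\partial_\theta^2P_+|\le C\ln^2N$. A finite difference with step $N^{-\mu/2}$ then yields
$\partial_\theta P_+=-\frac12V\cos\theta+O(N^{-\mu/2}\ln^2N)$, which justifies Eq.~(\ref{sens}).

\begin{thebibliography}{99}
\bibitem{note_rep} A rotation by $\pi$ about $z$ exchanges the two inputs and maps $\hat H(E_C,\delta)$ to
$-\hat H(-E_C,-\delta)$. The Hamiltonian, the input and the loss operators are real in the $\hat J_z$ basis, so the
overall sign does not affect the distribution of $\hat J_z$. The repulsive case therefore follows with $\theta\to-\theta$.
\end{thebibliography}

\end{document}
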